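# A short proof of the Apollonian structure of integer superharmonic matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levine, Pegden and Smart proved that the quadratic growths of integer-valued superharmonic functions on $\mathbb Z^2$ are described by an Apollonian circle packing. We give a short, self-contained proof. The new tool is a discrete Legendre transform, defined by a mountain-pass formula, which acts on quadratic growths as inversion in the unit circle. It gives both directions of the classification, as well as the existence of periodic maximal representatives.

## 1. Introduction

Call $g:\mathbb Z^2\to\mathbb Z$ *stable* if
$$\Delta g(x):=\sum_{x'\sim x}\big(g(x')-g(x)\big)\le 1\qquad\text{for all }x\in\mathbb Z^2 .$$
For a real symmetric $2\times2$ matrix $A$, put $q_A(x)=\frac12x^tAx$. We say that $g$ has *growth* $A$ if $g(x)=q_A(x)+o(|x|^2)$. The matrix $A$ is *integer superharmonic* if it is the growth of a stable function. We write $A\le B$ if $B-A$ is positive semidefinite.

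Let $\mathcal B_0$ be the Apollonian packing generated by the lines $x_1=0$ and $x_1=2$ and the unit circle centred at $(1,0)$. The *band packing* $\mathcal B$ is the union of its translates by $(2k,0)$, $k\in\mathbb Z$. To a circle $C\in\mathcal B$ with centre $(c_1,c_2)$ and radius $r$, associate
$$A_C=\frac12\begin{pmatrix}r+c_1&c_2\\ c_2&r-c_1\end{pmatrix}.$$

The following are Theorems 1.1 and 1.2 of Levine, Pegden and Smart [1].

**Theorem A.** *A symmetric matrix $A$ is integer superharmonic if and only if $A\le A_C$ for some circle $C\in\mathcal B$, or $\operatorname{tr}A\le0$.*

**Theorem B.** *For each circle $C\in\mathcal B$ there is a stable function $g_C$ with growth $A_C$ such that:*

1. *$g_C(x+v)=g_C(x)+x^tA_Cv+g_C(v)$ whenever $x,v,A_Cv\in\mathbb Z^2$;*
2. *$g-g_C$ is bounded whenever $g$ is stable and $g\ge g_C$.*

**Previous work.** Theorem A determines the equation satisfied by the scaling limit of the Abelian sandpile [2, 3]. To my knowledge, the only previous proof is the one in the 67-page paper [1]. That proof builds a fundamental tile for every circle by gluing the tiles of its parents. It then glues functions on these tiles, computes their Laplacians along the seams, and proves Theorem B, from which Theorem A is deduced. This requires two special families of circles, a calculus of lattice vectors, a topological tiling lemma and a theory of boundary strings. Bou-Rabee [4] follows the same programme on the $F$-lattice. Kalinin [5] gives an elementary proof of one particular constraint implied by Theorem A.

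**What is new.** The theorems are those of [1]; the contribution is the proof. The packing is generated by a translation, a reflection and an inversion. The first two act on integer functions in an evident way, as noted in [1]. We make the inversion act too, by a transform $g\mapsto g^*$, and prove two facts about it.

- It preserves a weakened form of stability (Proposition 5). This gives the "only if" part of Theorem A without constructing any function $g_C$.
- It preserves stability in the presence of three linear inequalities that propagate under iteration (Proposition 6). This produces every $g_C$ from the single function $x_1(x_1-1)/2$.

Theorem A is proved in Sections 2–6. Section 7 adds Theorem B, which is no longer needed for Theorem A. No result of [1] is used. We never construct tiles, and we do not reprove the separate theorem on their shape, [1, Theorem 1.3].

Mountain-pass values go back to Ambrosetti and Rabinowitz [6]. Our transform is a lattice analogue of the minimax selector of Chaperon and Sikorav [7]; see Limouzineau [8] for the relation of that selector to the Legendre transform.

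**Notation.** Let $e_1,e_2$ be the standard basis and $e_3=e_1+e_2$. Put
$$\partial_ig(x)=g(x+e_i)-g(x),\qquad \Delta_ig(x)=g(x+e_i)+g(x-e_i)-2g(x),$$
so that $\Delta=\Delta_1+\Delta_2$. Write $x\wedge y=x_1y_2-x_2y_1$, and $\binom n2=n(n-1)/2$ for $n\in\mathbb Z$. Paths and connectedness in $\mathbb Z^2$ refer to nearest-neighbour edges.

## 2. Discs and symmetries

Write
$$A=\begin{pmatrix}\rho+a&b\\ b&\rho-a\end{pmatrix},\qquad w=a+ib .$$
Let $D_A\subset\mathbb C$ be the open disc with centre $w$ and radius $\rho$; it is empty if $\rho\le0$. The eigenvalues of $A$ are $\rho\pm|w|$. Hence $0\in D_A$ exactly when $A$ is positive definite, and
$$A\le A'\iff |w-w'|\le\rho'-\rho. \tag{1}$$
For $\rho>0$, condition (1) says that $D_A\subseteq D_{A'}$.

Let $\mathcal P$ be the Apollonian family of open discs, including half-planes, generated by
$$H_0=\{\operatorname{Re}z<0\},\qquad H_1=\{\operatorname{Re}z>1\},\qquad P_0=\{|z-\tfrac12|<\tfrac12\}.$$
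These three discs leave two curvilinear triangular gaps. One obtains $\mathcal P$ by inscribing a disc in each gap, which leaves three smaller gaps, and repeating. Thus $\mathcal P$ is $\mathcal B_0$ scaled by $\frac12$. The discs $D_{A_C}$ are exactly the discs $P+k$ with $P\in\mathcal P$ bounded and $k\in\mathbb Z$.

Consider the following maps of the Riemann sphere:
$$\tau(z)=z+i,\qquad\sigma(z)=1-\bar z,\qquad\iota(z)=1/\bar z .$$
We need three classical facts about them.

**Lemma 1.**

(a) *The maps $\tau,\sigma,\iota$ permute $\mathcal P$.*

(b) *Up to a power of $\tau$, every bounded disc of $\mathcal P$ is the image of $P_0$ under a composition of the maps $\tau$, $\sigma$ and $\iota\tau$.*

(c) *The union of $\mathcal P$ is dense in $\mathbb C$.*

*Proof.* (a) The involutions $\sigma$ and $\iota$ permute $\{H_0,H_1,P_0\}$. The maps $\tau^{\pm1}$ fix $H_0$ and $H_1$, and send $P_0$ to the two discs tangent to all three. All these maps preserve tangency, so they send $\mathcal P$ into itself.

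(b) Let $T$ be the gap above $P_0$. Its inscribed disc is $\tau P_0$. The map $\iota$ fixes $H_0$ and $\tau P_0$ and exchanges $H_1$ with $P_0$. Hence the three gaps left in $T$ are $\tau T$, $\iota\tau T$ and $\sigma\iota\tau T$. By induction, every gap inside $T$ is $\phi T$ for some composition $\phi$ of these three maps, and its inscribed disc is $\phi\tau P_0$. Finally, a power of $\tau$ moves any bounded disc of $\mathcal P$ into $T$.

(c) Suppose that a disc of radius $\rho>0$ misses every member of $\mathcal P$. Applying $\tau^{\pm1}$ and $\sigma$, we may assume that its centre $w$ satisfies $0\le\operatorname{Re}w\le\frac12$ and $|\operatorname{Im}w|\le\frac12$. Its image under $\iota$ also misses every member of $\mathcal P$. The image is therefore a bounded disc, of radius $\rho/(|w|^2-\rho^2)\ge2\rho$. Repeating gives arbitrarily large discs between $H_0$ and $H_1$, which is impossible. ∎

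On functions, define
$$(\tau g)(x)=g(x)+x_1x_2,\qquad(\sigma g)(x)=g(x_2,x_1)+\binom{x_1}2-\binom{x_2}2 .$$
These operations preserve stability. If $g$ has growth $A$, they move $D_A$ by the maps $\tau$ and $\sigma$ respectively. Similarly, for $k,l\in\mathbb Z$, adding the integer-valued harmonic polynomial
$$k\left[\binom{x_1}2-\binom{x_2}2\right]+l\,x_1x_2 \tag{2}$$
preserves stability and translates $D_A$ by $k+il$.

For $\det A<0$, put
$$A^*=\frac{A}{|\det A|}=\frac{A}{|w|^2-\rho^2}.$$
The formula for inverting a circle gives $D_{A^*}=\iota(D_A)$.

## 3. The transform

Let $g:\mathbb Z^2\to\mathbb Z$ have growth $A$, with $\det A<0$. Fix a nonzero linear form $\lambda$ on $\mathbb R^2$ such that $q_A$ is positive definite on $\ker\lambda$. Scale it so that $|\lambda(e_1)|,|\lambda(e_2)|\le1$.

A *crossing* is a connected subset of $\mathbb Z^2$ on which $\lambda$ is unbounded both above and below. Define
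$$g_y(x)=g(x)+x\wedge y,\qquad\qquad g^*(y)=\inf_{\text{crossings }\gamma}\ \sup_{x\in\gamma}\ g_y(x)\qquad(y\in\mathbb Z^2).$$
At large scale the graph of $g_y$ is a saddle, and $g^*(y)$ is the height of the lowest pass between its two valleys.

**Lemma 2.** *The function $g^*$ is integer-valued, the infimum defining it is attained, and $g^*$ has growth $A^*$.*

*Proof.* Let $B=A\pm\varepsilon I$, with $\varepsilon$ so small that $\det B<0$ and $q_B$ is positive definite on $\ker\lambda$. Completing the square gives
$$q_B(x)+x\wedge y=q_B(x-z)+q_{B^*}(y)$$
for some $z=z(y)\in\mathbb R^2$.

Every crossing meets the strip $|\lambda(x-z)|\le1$, on which $q_B(x-z)$ is bounded below. On the other hand, choose $v$ with $q_B(v)<0$. The lattice points within distance $2$ of the line $z+\mathbb Rv$ contain a crossing, on which $q_B(x-z)$ is bounded above. Both bounds are independent of $z$. Hence the inf-sup formula, applied to $q_B$, gives $q_{B^*}+O(1)$.

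The formula is monotone in $g$, and $q_{A-\varepsilon I}-c\le g\le q_{A+\varepsilon I}+c$ for some $c=c(\varepsilon)$. So
$$q_{(A-\varepsilon I)^*}-c'\le g^*\le q_{(A+\varepsilon I)^*}+c'$$
for some $c'=c'(\varepsilon)$. Since $\varepsilon$ is arbitrarily small, $g^*$ has growth $A^*$. Finally, a finite infimum of integers is attained. ∎

## 4. Necessity

Call $g:\mathbb Z^2\to\mathbb Z$ *weakly stable* if there is no point at which
$$\Delta_1g\ge1,\qquad\Delta_2g\ge0,\qquad\Delta_1g+\Delta_2g\ge2 . \tag{3}$$
Stable functions are weakly stable. The operations $\tau^{\pm1}$ do not change the pair $(\Delta_1,\Delta_2)$, and $\sigma$ replaces it by $(\Delta_2+1,\Delta_1-1)$ at the reflected point. So they preserve weak stability. We now show that the transform does too.

**Lemma 3 (descent).** *Let $g$ be weakly stable and let $Q$ be a unit lattice square. From every point of $\mathbb Z^2$ there is an infinite self-avoiding path along which $g_y$ is nonincreasing, simultaneously for all four corners $y$ of $Q$.*

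*Proof.* Let $c$ be the centre of $Q$. Along each edge, $g_c(x)=g(x)+x\wedge c$ changes by an element of $\mathbb Z+\frac12$. If $g_c$ were larger at all four neighbours of a point than at the point itself, we would have $\Delta_1g\ge1$ and $\Delta_2g\ge1$ there. This is forbidden.

So from every point there is a step that lowers $g_c$ by at least $\frac12$. For a corner $y$, the difference $g_y-g_c$ changes by $\pm\frac12$ along that step, so $g_y$ does not increase. Iterate. ∎

Now let $g$ be weakly stable, with growth $A$ and $\det A<0$. Put
$$U_y=\{x\in\mathbb Z^2:g_y(x)<g^*(y)\}.$$
The next lemma assigns each point below the pass to one of the two valleys.

**Lemma 4 (signs).** *On each component of $U_y$, the form $\lambda$ is unbounded in exactly one direction. For $x\in U_y$, let $s_y(x)\in\{+,-\}$ be this direction for the component of $x$. Then:*

(a) *$s_y=s_{y'}$ on $U_y\cap U_{y'}$ whenever $y,y'$ are corners of a common unit square;*

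(b) *$s_y(x)$ is the sign of $\lambda(x)$ for all but finitely many $x\in U_y$.*

*Proof.* On each strip $|\lambda|\le t$ we have $g_y(x)\to+\infty$ as $|x|\to\infty$. So $U_y$ has finitely many points in each strip, and $\lambda$ is unbounded on every infinite subset of $U_y$. Every component is infinite, by Lemma 3. No component is a crossing, because $g_y\le g^*(y)-1$ on $U_y$. This proves the first assertion.

For (a), the path of Lemma 3 starting at $x\in U_y\cap U_{y'}$ stays in both sets, and so determines both signs.

For (b), $\lambda$ has constant sign on each component that misses the strip $|\lambda|\le1$. Only finitely many components meet that strip. In each of them, the points where $\lambda$ has the wrong sign lie in some strip, so there are finitely many. ∎

**Proposition 5.** *If $g$ is weakly stable, with growth $A$ and $\det A<0$, then $g^*$ is weakly stable.*

*Proof.* Suppose that $g^*$ satisfies (3) at $y$. Replacing $g$ by $g_y-g^*(y)$, we may assume $y=0$ and $g^*(0)=0$. Put $\alpha=\Delta_1g^*(0)$ and $\beta=\Delta_2g^*(0)$, so that $\alpha\ge1$, $\beta\ge0$ and $\alpha+\beta\ge2$.

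For $e\in\{\pm e_1,\pm e_2\}$ we have $U_e=\{g<a_e\}$, where
$$a_{\pm e_1}(x)=g^*(\pm e_1)\pm x_2,\qquad a_{\pm e_2}(x)=g^*(\pm e_2)\mp x_1 .$$
Note that $a_{e_1}+a_{-e_1}=\alpha$ and $a_{e_2}+a_{-e_2}=\beta$. We will glue the four signs $s_e$ into one locally constant sign on $Z=\{g\le0\}$.

*Step 1: any two neighbours $x,x'\in Z$ lie in a common $U_e$.* From $x$ to $x'$, exactly one of the four functions $a_e$ decreases, and it decreases by $1$. Hence
$$\sum_e\min\{a_e(x),a_e(x')\}=\alpha+\beta-1\ge1,$$
and one of the summands is positive.

*Step 2: for $x\in Z$, all the signs $s_e(x)$ that are defined agree.* By Lemma 4(a), the signs for perpendicular vectors agree. So the claim holds unless the set of $e$ with $x\in U_e$ is exactly a pair of opposite vectors. Since $\alpha\ge1$, the point $x$ lies in $U_{e_1}\cup U_{-e_1}$, so this pair must be $\{\pm e_1\}$. Then $a_{\pm e_2}(x)\le g(x)\le0$. Since $\beta\ge0$, we get
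$$g(x)=a_{e_2}(x)=a_{-e_2}(x)=0,\qquad a_{\pm e_1}(x)\ge1 .$$
Weak stability forbids having both $\Delta_1g(x)\ge2$ and $\Delta_2g(x)\ge0$. So $x$ has a neighbour $x'$ of one of the following kinds.

- $x'=x\pm e_1$ and $g(x')\le0$. At $x'$, both $a_{e_1}$ and $a_{-e_1}$ are at least $1$, and one of $a_{e_2},a_{-e_2}$ equals $1$.
- $x'=x\pm e_2$ and $g(x')\le-1$. At $x'$, all four $a_e$ are at least $0$.

In both cases $x'$ lies in $U_{e_1}$, in $U_{-e_1}$, and in at least one of $U_{e_2},U_{-e_2}$. Lemma 4(a) then gives $s_{e_1}(x')=s_{-e_1}(x')$. Since $x$ is adjacent to $x'$, it follows that $s_{e_1}(x)=s_{-e_1}(x)$.

*Conclusion.* Since $g^*(0)=0$, the set $Z$ contains a crossing. By Steps 1 and 2, every point of this crossing has a well-defined sign, and the sign is constant along it. By Lemma 4(b), it equals the sign of $\lambda$ at all but finitely many points. This is impossible, because $\lambda$ is unbounded in both directions on a crossing. ∎

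**Proof of "only if" in Theorem A.** Let $\Omega\subseteq\mathbb C$ be the union of the discs $D_A$ over all growths $A$ of weakly stable functions. It is open and invariant under $\tau^{\pm1}$ and $\sigma$. By Lemma 3, a weakly stable function cannot have positive definite growth, so $0\notin\Omega$.

The set $\Omega$ is also invariant under $\iota$. To see this, let $g$ be weakly stable with growth $A$, and let $z\in D_A$. Choose $\varepsilon>0$ such that $z\in D_B$, where $B=A-\varepsilon I$. The function $\psi(n)=\sum_{k=1}^{|n|}\lfloor\varepsilon k\rfloor$ is convex on $\mathbb Z$, so $g-\psi(x_1)-\psi(x_2)$ is weakly stable with growth $B$. Since $0\notin D_A$, we have $\det B<0$. Lemma 2 and Proposition 5 now give $\iota(z)\in D_{B^*}\subseteq\Omega$.

Therefore $\Omega$ misses the closure of the orbit of $0$ under the group generated by $\tau,\sigma,\iota$. We have $\tau(it)=i(t+1)$ and $\iota(it)=i/t$, so by Euclid's algorithm this orbit contains $i\mathbb Q$. Thus $\Omega$ misses $\partial H_0$. Since $P_0=\iota\sigma H_0$, Lemma 1(b) shows that $\Omega$ misses the boundary of every disc of $\mathcal P$.

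Now let $A$ be integer superharmonic with $\operatorname{tr}A>0$. After adding a polynomial (2), we may assume that the centre of $D_A$ satisfies $0\le\operatorname{Re}w\le1$. By Lemma 1(c), $D_A$ meets a bounded disc $P\in\mathcal P$. But $D_A\subseteq\Omega$ is connected and misses $\partial P$, so $D_A\subseteq P$. By (1), $A\le A_C$ for the corresponding circle $C$. ∎

## 5. Construction of the functions $g_C$

From now on $\lambda(x)=x_1-x_2$. We call $\{x\in\mathbb Z^2:\lambda(x)=d\}$ *diagonal $d$*.

**Proposition 6.** *Let $g$ be stable with growth $A$, where $\det A<0$ and $q_A(e_3)>0$. Suppose that*
$$\partial_1\partial_2g\ge1,\qquad\partial_1\partial_3g\ge0,\qquad\partial_2\partial_3g\ge0 .$$
*Then $g^*$ is stable, and $\partial_1\partial_2g^*$, $\partial_1\partial_3g^*$ and $\partial_2\partial_3g^*$ are all nonnegative.*

*Proof.* Let $m_d(y)$ be the minimum of $g_y$ on diagonal $d$, and call the points attaining it *minimizers*. The minimum exists because $q_A(e_3)>0$. Since $q_A$ is negative in some direction, $m_d(y)\to-\infty$ as $|d|\to\infty$.

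*Step 1: a max-min formula.* By hypothesis, $\partial_3g_y=\partial_3g-\lambda(y)$ is nondecreasing in each coordinate of $x$. In particular, $g_y$ is convex along diagonals. If $x$ is a minimizer on diagonal $d$, then
$$\partial_3g_y(x-e_2-e_3)\le\partial_3g_y(x-e_3)\le0\le\partial_3g_y(x)\le\partial_3g_y(x+e_1).$$
So one of the consecutive points $x-e_2$, $x+e_1$ is a minimizer on diagonal $d+1$. The same argument applies with the coordinates exchanged. Hence
$$\begin{aligned}m_{d+1}(y)&=\min\{g_y(x+e_1),\,g_y(x-e_2)\},\\ m_{d-1}(y)&=\min\{g_y(x-e_1),\,g_y(x+e_2)\}.\end{aligned}\tag{4}$$
It follows that some crossing consists of minimizers. Every crossing meets every diagonal, so
$$g^*(y)=\max_d\,m_d(y). \tag{5}$$
By (4) we also have $2(m_{d+1}+m_{d-1}-2m_d)\le\Delta g(x)\le1$. The $m_d$ are integers, so $m_d(y)$ is concave in $d$. The maximum in (5) is therefore attained exactly on an interval $d_-(y)\le d\le d_+(y)$.

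*Step 2: dependence on $y$.* Put $\delta_d=m_{d+1}-m_d$. Since $x\wedge e_3=\lambda(x)$, we have $m_d(y+e_3)=m_d(y)+d$. We claim that
$$\delta_d(y)\le\delta_d(y+e_i)\le\delta_d(y+e_3)=\delta_d(y)+1\qquad(i=1,2). \tag{6}$$
It suffices to show that $\delta_d$ is nondecreasing in each coordinate of $y$.

At two adjacent values of $y$, the form $\lambda$ takes values $l$ and $l+1$ for some $l$. The first point $x$ of diagonal $d$ with $\partial_3g(x)\ge l+1$ is a minimizer for both. So for both values of $y$, (4) gives
$$\delta_d(y)=\min\{g(x+e_1)+y_2,\ g(x-e_2)+y_1\}-g(x).$$
This expression is nondecreasing in $y_1$ and $y_2$, which proves (6).

Fix $y$ and write $d_\pm=d_\pm(y)$. Let $z\in\{e_1,e_2,e_3\}$. By (6), $\delta_d(y+z)$ is nonnegative for $d<d_+$ and nonpositive for $d\ge d_+$. Likewise, $\delta_d(y-z)$ is nonnegative for $d<d_-$ and nonpositive for $d\ge d_-$. Hence
$$g^*(y+z)=m_{d_+}(y+z),\qquad g^*(y-z)=m_{d_-}(y-z). \tag{7}$$

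*Step 3: the three inequalities.* By (7),
$$\partial_3g^*(y)=d_+(y)=\min\{d:\delta_d(y)<0\}.$$
By (6), this is nondecreasing in $y_1$ and $y_2$. Thus $\partial_1\partial_3g^*\ge0$ and $\partial_2\partial_3g^*\ge0$.

For our fixed $y$, the minimizers on diagonal $d$ form a run $x,x+e_3,\dots,x+n_de_3$ with $n_d\ge0$. Take $d=d_+$ and evaluate at the two ends of the run. By (7), $g^*(y+e_1)\le g^*(y)-x_2-n_{d_+}$ and $g^*(y+e_2)\le g^*(y)+x_1$. Adding these, and arguing in the same way for $d_-$, we get
$$\begin{aligned}g^*(y+e_1)+g^*(y+e_2)&\le2g^*(y)+d_+-n_{d_+},\\ g^*(y-e_1)+g^*(y-e_2)&\le2g^*(y)-d_--n_{d_-}.\end{aligned}\tag{8}$$
Since $g^*(y)+g^*(y+e_3)=2g^*(y)+d_+$, the first line gives $\partial_1\partial_2g^*\ge0$.

*Step 4: stability.* Adding the two lines of (8) gives
$$\Delta g^*(y)\le d_+-d_--n_{d_+}-n_{d_-}.$$
So it suffices to show that at most $n_{d_+}+n_{d_-}$ integers lie strictly between $d_-$ and $d_+$.

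Let $d$ be such an integer, and let $x$ be a minimizer on diagonal $d$. Then $m_{d-1}=m_d=m_{d+1}$, so $g_y\ge g_y(x)$ at all four neighbours of $x$. The hypothesis $\partial_1\partial_2g\ge1$ now gives $g_y(x+e_3)>g_y(x)$. This holds for every minimizer on diagonal $d$, so $n_d=0$.

Since $\Delta g(x)\le1$, at least three neighbours of $x$ have the same value of $g_y$ as $x$. Two of them lie on the same diagonal, so $n_{d-1}\ge1$ or $n_{d+1}\ge1$. But we have just shown that $n$ vanishes strictly between $d_-$ and $d_+$. Therefore either $d=d_-+1$ and $n_{d_-}\ge1$, or $d=d_+-1$ and $n_{d_+}\ge1$. This is the required count. ∎

**Corollary 7.** *Every matrix $A_C$ is integer superharmonic.*

*Proof.* Let $\mathcal K$ be the class of stable functions that have a growth $A$ with $D_A\in\mathcal P$ and satisfy
$$\partial_1\partial_2g\ge0,\qquad\partial_1\partial_3g\ge0,\qquad\partial_2\partial_3g\ge-1 .$$
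It contains $\binom{x_1}2$, whose disc is $P_0$. It is preserved by $\tau$, which adds $1$ to all three left-hand sides. It is preserved by $\sigma$, which keeps the first inequality and exchanges the other two.

If $g\in\mathcal K$, then $\tau g$ satisfies the three inequalities of Proposition 6. Its growth has $0<\rho\le\frac12$, since its disc belongs to $\mathcal P$. It also has $b\ge1$, as one sees by summing $\partial_1\partial_2(\tau g)\ge1$ over a large square. So this growth has negative determinant and is positive on $e_3$. By Proposition 6 and Lemmas 1(a) and 2, $(\tau g)^*\in\mathcal K$.

The operations $g\mapsto\tau g$, $g\mapsto\sigma g$ and $g\mapsto(\tau g)^*$ act on discs by $\tau$, $\sigma$ and $\iota\tau$. The corollary follows from Lemma 1(b) and the translations (2). ∎

## 6. Sufficiency

It remains to pass to smaller matrices and to limits. Stability is preserved by translations and by adding integer affine functions. It is also preserved by pointwise infima that are finite everywhere, because at each point the infimum is attained by some member of the family. The compactness step in the next proof follows [1, Lemma 3.4].

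**Lemma 8.** *Suppose that for every $\varepsilon>0$ there is an integer superharmonic matrix $B\ge A-\varepsilon I$. Then $A$ is integer superharmonic.*

*Proof.* Write $[p]$ for a lattice point nearest to $p\in\mathbb R^2$, and put $A_n=A-\frac1nI$. By hypothesis there is a stable function $f_n$ such that $f_n-q_{A_n}$ tends to $+\infty$ at infinity. Let $z_n$ minimize this difference, and put
$$h_n(x)=f_n(z_n+x)-f_n(z_n)-x\cdot[A_nz_n].$$
Then $h_n$ is stable, $h_n(0)=0$, and $h_n(x)\ge q_{A_n}(x)-|x|$.

At each point, the $h_n$ are thus bounded below uniformly in $n$. The inequality $\Delta h_n\le1$ then bounds them above, by induction on the distance from $0$. So a subsequence converges pointwise to a stable function $h$ with $h(0)=0$ and $h(x)\ge q_A(x)-|x|$.

Now set
$$g(x)=\inf_{z\in\mathbb Z^2}\Big(h(x-z)+(x-z)\cdot[Az]+\big\lceil q_A(z)+2|z|\big\rceil\Big).$$
Each term is a stable function of $x$, and is at least $q_A(x)-2|x-z|+2|z|\ge q_A(x)-2|x|$. The term with $z=x$ is at most $q_A(x)+2|x|+1$. So $g$ is stable and has growth $A$. ∎

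**Proof of "if" in Theorem A.** If $A\le A_C$, apply Corollary 7 and Lemma 8.

Suppose instead that $\operatorname{tr}A\le0$, so that $\rho\le0$. By Lemma 1(c), for each $\varepsilon>0$ the point $w$ is within distance $\varepsilon$ of some disc $D_{A_C}$. Then $A-\varepsilon I\le A_C$ by (1), and again Corollary 7 and Lemma 8 apply. ∎

This completes the proof of Theorem A.

## 7. Periodicity and maximality

For a rational matrix $A$, let $L_A=\{v\in\mathbb Z^2:Av\in\mathbb Z^2\}$, a sublattice of finite index. Call $g$ *quasiperiodic* if it has a rational growth $A$ and, for each $v\in L_A$, the quantity $g(x+v)-g(x)-x\cdot Av$ does not depend on $x$. In that case, for each fixed $e\in\mathbb Z^2$,
$$g(x+e)-g(x)=e\cdot Ax+O(1), \tag{9}$$
because the error is $L_A$-periodic.

A set is *relatively dense* if every point of the plane is within a bounded distance of it. Call $g$ *rigid* if every nonempty set $Y\subseteq\mathbb Z^2$ for which $g-\mathbf 1_Y$ is weakly stable is relatively dense.

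**Lemma 9.** *If $g$ satisfies the hypotheses of Proposition 6 and is quasiperiodic and rigid, then $g^*$ is quasiperiodic and rigid.*

*Proof.* Let $Jy=(y_2,-y_1)$. Then $x\wedge y=x\cdot Jy$ and $AJA=(\det A)J$.

*Quasiperiodicity.* The matrix $A^*$ is rational. Given $u\in L_{A^*}$, put $v=JA^*u\in\mathbb Z^2$. Then $Av=-Ju$, so $v\in L_A$, and
$$g_{y+u}(x+v)=g_y(x)+v\wedge y+c$$
with $c$ independent of $x$ and $y$. Translation by $v$ permutes the crossings, and $v\wedge y=y\cdot A^*u$. Hence $g^*(y+u)=g^*(y)+y\cdot A^*u+c$.

*Rigidity.* Suppose that $Y\ne\emptyset$ and that $f=g^*-\mathbf 1_Y$ is weakly stable. Its growth $A^*$ is a positive multiple of $A$, so we can transform $f$ using the same $\lambda$. The definitions give
$$f_x(y)-g(x)=g^*(y)-g_y(x)-\mathbf 1_Y(y). \tag{10}$$
We use the notation from the proof of Proposition 6.

*Step 1: $f^*=g-\mathbf 1_X$ for some set $X$.* Fix $x$ and let $d=\lambda(x)$. Consider the diagonal $R_x=\{y:\lambda(y)=\partial_3g(x)\}$. For $y\in R_x$ we have $\partial_3g_y(x)=0$, so $x$ is a minimizer and $g^*(y)\ge g_y(x)$. By (10), $f_x\ge g(x)-1$ on $R_x$. Every crossing meets $R_x$, so $f^*(x)\ge g(x)-1$.

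By (6), the set $\{y:\delta_d(y)=0\}$ has exactly one point on each diagonal, and consecutive points are adjacent. It is therefore a crossing. On it, $g^*(y)=m_d(y)\le g_y(x)$. By (10), $f^*(x)\le g(x)$.

*Step 2: $X\neq\emptyset$.* Suppose that $f^*=g$. Fix $y\in Y$, and let $x$ range over diagonal $d_+(y)$, on which $g_y(x)\ge g^*(y)$. By (10), $f_x(y)<f^*(x)$. So Lemma 4, applied to $f$, assigns a sign $s_x(y)$. By Lemma 4(a), this sign does not change when $x$ is replaced by $x+e_3$.

For $|x|$ large, (10) gives $f_x(y)\le g(x)-2$. A descending path for $f_x$ from $y$, as in Lemma 3, then cannot meet $R_x$. So $s_x(y)$ is the sign of $\lambda(y)-\partial_3g(x)=-\partial_3g_y(x)$. This sign differs at the two ends of the diagonal, a contradiction.

*Step 3: $Y$ is relatively dense.* By Proposition 5, $g-\mathbf 1_X$ is weakly stable. Since $g$ is rigid, $X$ is relatively dense.

Let $x\in X$. Some crossing has $f_x\le g(x)-1$, and it meets $R_x$ at a point $y$. By (10), $y\in Y$ and $g^*(y)=g_y(x)$. Put $p=Ax+Jy$. By (9), $g_y(x+e)-g_y(x)=e\cdot p+O(1)$, uniformly in $x$ and $y$. We know that $\partial_3g_y(x)=0$ and that both minima in (4) are at most $g_y(x)$. Therefore
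$$p_1+p_2=O(1),\qquad\min\{p_1,-p_2\}\le O(1),\qquad\min\{-p_1,p_2\}\le O(1).$$
So $p=O(1)$, that is, $y=JAx+O(1)$. Since $JA$ is invertible and $X$ is relatively dense, so is $Y$. ∎

**Proof of Theorem B.** The function $\binom{x_1}2$ is quasiperiodic, and has $(\Delta_1,\Delta_2)=(1,0)$ everywhere. It is also rigid: if a point of $Y$ has a neighbour outside $Y$, then $\binom{x_1}2-\mathbf 1_Y$ satisfies (3) at that point. Both properties are preserved by $\tau$ and $\sigma$. By Lemma 9, they hold for every function $g\in\mathcal K$ generated from $\binom{x_1}2$ by the three operations in Corollary 7.

Normalize such a function so that $g(0)=0$. Quasiperiodicity is then property 1.

For property 2, let $h\ge g$ be stable. Put $u=h-g-\min(h-g)$ and $Y=\{u=0\}$. Then $g-\mathbf 1_Y=\min\{g,\,g+u-1\}$ is stable, so $Y$ is relatively dense. By (9), $\Delta g$ is bounded, so $\Delta u\le M$ for some constant $M$. Since $u\ge0$, this gives $u(x')\le4u(x)+M$ for neighbours $x,x'$. Every point is a bounded number of steps from $Y$, so $u$ is bounded.

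Finally, adding a polynomial (2) preserves properties 1 and 2. By Lemma 1(b), this covers every circle of $\mathcal B$. ∎
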